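\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal strength of porous frictional solids]{Optimal hydrostatic strength of porous frictional solids and a critical friction angle for the hollow sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong a porous Drucker--Prager or Mohr--Coulomb solid can be under hydrostatic loading, when the porosity is prescribed and the pores are otherwise arbitrary. For a Drucker--Prager matrix the hollow sphere gives the optimal bound in tension and in compression. For a Mohr--Coulomb matrix it is always optimal in tension, whereas in compression it is optimal if and only if the friction angle is at most $\arcsin(3/5)$. Above this angle hierarchical laminates are stronger at every porosity, and the optimal strength follows a different power law, whose exponent we compute. The bounds are obtained by using the stress field as the coefficient of a scalar cell problem and applying integral inequalities for periodic Hessians.
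\end{abstract}

\maketitle

\section{Introduction}

Rocks, soils, concrete and compacted powders contain pores, and their solid phase is frictional: its resistance to shear grows with the confining pressure. The two standard descriptions of such a solid are the criteria of Mohr--Coulomb and of Drucker--Prager \cite{DP}. The solid phase alone sustains any hydrostatic pressure, so collapse under pressure is caused by the pores. Usually the porosity $f$ is known and the geometry of the pores is not. Following Gurson \cite{Gurson}, one then often replaces the material by a single hollow sphere of the same porosity. In linear elasticity this replacement has a precise meaning, since no porous microstructure has a larger bulk modulus than an assemblage of hollow spheres \cite{Hashin,HS}. Here we consider the corresponding question for strength: what is the largest hydrostatic load that a frictional solid of porosity $f$ can carry, and is it that of the hollow sphere?

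The answer depends on the criterion and on the friction angle. For a Drucker--Prager matrix, and for a Mohr--Coulomb matrix in tension, the hollow sphere is optimal among all measurable pore sets. For a Mohr--Coulomb matrix in compression this is true exactly up to the friction angle $\arcsin(3/5)\approx36.9^\circ$. For larger angles we find the sharp exponent in the dependence of the strength on $f$, and we determine the largest porosity compatible with a given pressure up to a factor of two.

Section~\ref{sec:mat} describes the materials, and Section~\ref{sec:def} defines the optimal strengths and a family of comparison functions. The results are stated in Section~\ref{sec:main} (Theorems~\ref{th:general}--\ref{th:large}). Section~\ref{sec:hess} contains the inequalities for Hessians, from which we derive a bound for general conical criteria in Section~\ref{sec:bound}. We specialize it to the two classical criteria in Section~\ref{sec:cones}. The laminates are constructed in Section~\ref{sec:lam}. In Section~\ref{sec:body} we apply the results to bounded bodies with cavities, and Section~\ref{sec:disc} comments on their scope.

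Earlier work on porous frictional solids deals mostly with particular geometries. The limit loads of the hollow sphere were computed for both criteria by Thor\'e, Pastor, Pastor and Kondo \cite{TPPK}. Other loadings and spheroidal voids are treated in \cite{GFS,PK,TPT}. A second approach, reviewed in \cite{DLKB}, uses a linear comparison material, as in \cite{PC}. It leads to the criterion of Barth\'el\'emy and Dormieux \cite{BD}, which on the hydrostatic axis reads, in the notation of Section~\ref{sec:mat},
\begin{equation}\label{eq:BD}
\sqrt f\,|\Sigma|\le\alpha\big((1-f)H-\Sigma\big).
\end{equation}
For $f\le\alpha^2$ this places no limit on the pressure. For example, if $\alpha=1/2$ and $f=1/10$, then \eqref{eq:BD} allows every pressure, whereas we show that the optimal compressive strength is $9H$. For matrices insensitive to pressure, Idiart \cite{Idiart} found laminates with the same hydrostatic response as the hollow sphere. We know of no earlier optimal bound for a three-dimensional frictional solid with arbitrary pores.

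The closest mathematical results concern elliptic equations. \v Sver\'ak \cite{Sverak} obtained integral inequalities for Hessians by restricting the determinant to matrices of a given index. Guerra \cite{Guerra} used saddle points to treat the Burkholder function on symmetric $2\times2$ matrices. Pucci's conjecture \cite{Pucci} was recently proved by Chen, Trudinger and Wang \cite{CTW}, who combine Morse inequalities with an obstacle argument, and by Hung and Wu \cite{HW}, who estimate the adjoint problem. Our tensile bound can be read as a periodic endpoint form of such estimates, with the best constant. Compression is related to the $W^{2,\ve}$ problem of \cite{ASS}. Nascimento and Teixeira \cite{NT} solved that problem in the plane and in a three-dimensional regime, and Mooney \cite{Mooney} showed that radial examples need not give its sharp exponent in higher dimensions. The arguments of Section~\ref{sec:hess} belong to this circle of ideas, and we claim no novelty for them. We prove them in the periodic form that we need.

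To see where the exponents come from, consider a sphere of radius $b$ with a concentric cavity of radius $r_0=f^{1/3}b$. For $p\in(0,3)$ put $\gamma=3/p-3$, $r=|x|$, $n=x/r$, and
\begin{equation}\label{eq:sphere}
\tau(x)=\begin{cases}
I,& r<r_0,\\[2pt]
(r/r_0)^{\gamma}\,\Big[n\otimes n+\dfrac{3-p}{2p}\,(I-n\otimes n)\Big],& r_0<r<b,\\[6pt]
f^{1-1/p}\,I,& r>b.
\end{cases}
\end{equation}
The radial component $\tau_r$ is continuous and $r\tau_r'=2(\tau_\theta-\tau_r)$, so that $\dv\tau=0$ in $\R^3$. For a constant $H>0$, the stress $H(I-\tau)$ is thus in equilibrium, vanishes in the cavity, and carries the load $H(1-f^{1-1/p})$. A frictional criterion restricts the ratio $\tau_\theta/\tau_r$, and hence $p$. The values $p>1$ correspond to tension and the values $p<1$ to compression.

\section{Frictional materials and porous microstructures}\label{sec:mat}

Let $\Sym$ be the space of symmetric $3\times3$ matrices, with $A:B=\tr(AB)$ and $|A|^2=A:A$. We denote the eigenvalues of $A\in\Sym$ by $\lambda_1\ge\lambda_2\ge\lambda_3$, its mean part by $m(A)=\frac13\tr A$, and its deviator by $A'=A-m(A)I$.

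By a \emph{friction cone} we mean a closed convex cone $\C\subset\Sym$ that has $I$ in its interior and whose non-zero elements are positive definite. Tensile stresses are positive, and the solid sustains the stress $\sigma$ if
$$
HI-\sigma\in\C ,
$$
where $H>0$ is its hydrostatic tensile strength. The Drucker--Prager cone is
$$
\C^{DP}_\alpha=\Big\{\tau\in\Sym:\ |\tau'|\le\sqrt{3/2}\;\alpha\,m(\tau)\Big\},\qquad 0<\alpha<1 .
$$
The coefficient of $\tr\sigma$ in \cite{DP} equals $\alpha/\sqrt{12}$, and the range $0<\alpha<1$ corresponds to all plane strain friction angles between $0$ and $\pi/2$. The Mohr--Coulomb cone with friction angle $\varphi\in(0,\pi/2)$ is
$$
\C^{MC}_K=\big\{\tau\in\Sym:\ \lambda_1(\tau)\le K\lambda_3(\tau)\big\},\qquad K=\frac{1+\sin\varphi}{1-\sin\varphi}>1 ,
$$
and $H=c\cot\varphi$, where $c$ is the cohesion. Notice that $K\le4$ if and only if $\sin\varphi\le3/5$.

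Let $Y=[0,1)^3$. Periodic always means $Y$-periodic, and $\av{\cdot}$ is the integral over $Y$. A \emph{microstructure of porosity} $f\in(0,1)$ is a measurable set $E\subset Y$ with $|E|=f$, extended periodically. No regularity, connectedness or symmetry of $E$ is assumed.

\section{Definitions of the optimal strengths and of the comparison functions}\label{sec:def}

We use the static definition of the homogenized strength, see \cite{Suquet}.

\begin{definition}\label{def:adm}
A periodic field $\sigma\in L^1_{\rm loc}(\R^3;\Sym)$ is admissible for $E$ if $\dv\sigma=0$ in the sense of distributions, $\sigma=0$ a.e.\ in $E$, and $HI-\sigma\in\C$ a.e. The microstructure $E$ carries the load $\Sigma\in\R$ if some admissible field satisfies $\av\sigma=\Sigma I$. The optimal tensile and compressive strengths are
\begin{align*}
\Sigma_t(f)&=\sup\{\Sigma:\ \text{some microstructure of porosity $f$ carries }\Sigma\},\\
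\Sigma_c(f)&=\sup\{\Sigma:\ \text{some microstructure of porosity $f$ carries }-\Sigma\}.
\end{align*}
\end{definition}

Admissible fields will be tested against Hessians, which we measure by the following functions. We shall need the closed convex cone
$$
\Gamma=\{A\in\Sym:\ \lambda_2+\lambda_3\ge0\},
$$
which consists of the matrices with non-negative trace on every plane. On $\Gamma$ we have $\lambda_2\ge0$.

\begin{definition}\label{def:F}
For $0<p\le2$ let $j=1$ and $\D_p=\{\lambda_1>0\}\cup\{0\}$. For $2<p<3$ let $j=2$ and $\D_p=\Gamma$. For $A\in\D_p\setminus\{0\}$ put $a=\lambda_j$, $m=m(A)$, $\Pi=\prod_{i\ne j}(a-\lambda_i)$, and
$$
F_p(A)=a^p+p\,a^{p-1}(m-a)+\frac{p(p-1)}6\,a^{p-2}\,\Pi .
$$
We set $F_p(0)=0$.
\end{definition}

\noindent The function $F_p$ is positively homogeneous of degree $p$, and $F_p(I)=1$. For $p>2$ it is continuous on $\Gamma$. For $p\le2$ it is continuous on $\{\lambda_1>0\}$, and on each closed cone
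\begin{equation}\label{eq:Lambda}
\Lambda_N=\{A\in\Sym:\ \lambda_1\ge0,\ \lambda_3\ge-N\lambda_1\},\qquad N>0 .
\end{equation}

\begin{definition}\label{def:comp}
An exponent $p\in(0,3)\setminus\{1\}$ is compatible with $\C$ if $(p-1)F_p(A)\le0$ for every $A\in\D_p$ such that $\tau:A=0$ for some $\tau\in\C\setminus\{0\}$.
\end{definition}

\section{Main results on the optimal hydrostatic strength}\label{sec:main}

The first theorem reduces the search for bounds to the algebraic condition in Definition~\ref{def:comp}. It restricts the mean part of every macroscopic stress, hydrostatic or not.

\begin{theorem}\label{th:general}
Let $p$ be compatible with the friction cone $\C$, and let $\sigma$ be admissible for a microstructure of porosity $f$. Then
\begin{equation}\label{eq:general}
m(\av\sigma)\le H\big(1-f^{1-1/p}\big)\ \text{ if }p>1,\qquad
m(\av\sigma)\ge H\big(1-f^{1-1/p}\big)\ \text{ if }p<1 .
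\end{equation}
If $\C$ contains $n\otimes n+\frac{3-p}{2p}(I-n\otimes n)$ for all unit vectors $n$, then an assemblage of hollow spheres of porosity $f$ carries the load $H(1-f^{1-1/p})$.
\end{theorem}

For the two classical criteria this gives exact formulas.

\begin{theorem}\label{th:DP}
For the Drucker--Prager cone with $0<\alpha<1$ and all $f\in(0,1)$,
$$
\Sigma_t(f)=H\big(1-f^{\frac{\alpha}{1+\alpha}}\big),\qquad
\Sigma_c(f)=H\big(f^{-\frac{\alpha}{1-\alpha}}-1\big).
$$
Both values are attained by assemblages of hollow spheres.
\end{theorem}

\begin{theorem}\label{th:MC}
For the Mohr--Coulomb cone and all $f\in(0,1)$,
$$
\Sigma_t(f)=H\big(1-f^{\frac{2(K-1)}{3K}}\big)\ \text{ for all }K>1,\qquad
\Sigma_c(f)=H\big(f^{-\frac{2(K-1)}{3}}-1\big)\ \text{ for }1<K\le4 .
$$
These values are attained by assemblages of hollow spheres.
\end{theorem}

The restriction $K\le4$ cannot be removed.

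\begin{theorem}\label{th:large}
For the Mohr--Coulomb cone with $K>4$ let
$$
s=\frac{(K+2)\big(K+10+\sqrt{(K+10)^2-96}\,\big)}{48}-1 .
$$
Then $s>\frac23(K-1)$, and for all $f\in(0,1)$
\begin{align}
&H\big((2f)^{-s}-1\big)\le\Sigma_c(f)\le H\big(f^{-s}-1\big),\label{eq:twosided}\\
&\Sigma_c(f)>H\big(f^{-\frac{2(K-1)}3}-1\big).\label{eq:strict}
\end{align}
\end{theorem}

For $\varphi=45^\circ$ we have $s\approx3.61$, while the exponent of the hollow sphere is about $3.22$. As $K\to\infty$ the optimal exponent grows like $K^2/24$, and that of the hollow sphere like $2K/3$.

\section{Integral inequalities for periodic Hessians}\label{sec:hess}

Throughout this section $A=I+\nabla^2\Phi$, where $\Phi$ is periodic. Since the determinant is a null Lagrangian, for smooth $\Phi$ we have
\begin{equation}\label{eq:null}
\av{\det(\mu I-A)}=(\mu-1)^3\qquad\text{for all }\mu\in\R .
\end{equation}
Counting critical points gives two one-sided versions of this identity. We write $z_+=\max\{z,0\}$.

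\begin{lemma}\label{lem:morse}
If $\Phi$ is smooth and $\mu\ne1$, then
$$
\av{\det(\mu I-A)\,\chi_{\{\lambda_2(A)<\mu\}}}\le(\mu-1)_+^3\le\av{\det(\mu I-A)\,\chi_{\{\lambda_1(A)<\mu\}}} .
$$
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and periodic, $b>0$, and $B=bI+\nabla^2\Psi$. Denote by $\operatorname{ind}B$ the number of negative eigenvalues of $B$. By Sard's theorem, for a.e.\ $\xi\in\R^3$ the function $\frac b2|x|^2+\Psi(x)-\xi\cdot x$ has only non-degenerate critical points. They lie in a bounded set, so they are finitely many. Let $n_k(\xi)$ be the number of those of index $k$. The function tends to $+\infty$ at infinity. Hence $\R^3$ has the homotopy type of a cell complex with $n_k(\xi)$ cells of dimension $k$, see \cite[Theorem 3.5]{Milnor}. This complex is non-empty and connected, so
$$
n_0(\xi)\ge1,\qquad n_0(\xi)-n_1(\xi)\le1 .
$$
The map $G(x)=bx+\nabla\Psi(x)$ satisfies $G(x+z)=G(x)+bz$ for $z\in\mathbb Z^3$. Thus the area formula gives $\av{|\det B|\,\chi_{\{\operatorname{ind}B=k\}}}=\int_{bY}n_k(\xi)\,d\xi$, and we obtain
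\begin{equation}\label{eq:index}
\av{\det B\,\chi_{\{\operatorname{ind}B\le1\}}}\le b^3\le\av{\det B\,\chi_{\{\operatorname{ind}B=0\}}} .
\end{equation}

For $\mu>1$ the lemma is \eqref{eq:index} with $B=\mu I-A$. For $\mu<1$ the second inequality of the lemma is trivial, since the integrand is non-negative. For the first one we take $B=A-\mu I$ and $b=1-\mu$. By \eqref{eq:null} and \eqref{eq:index},
$$
\av{\det(\mu I-A)\,\chi_{\{\lambda_2(A)<\mu\}}}=-\av{\det B\,\chi_{\{\operatorname{ind}B\ge2\}}}=\av{\det B\,\chi_{\{\operatorname{ind}B\le1\}}}-b^3\le0 .
$$
\end{proof}

Integration with respect to $\mu$ turns these estimates into an inequality of Jensen type for $F_p$.

\begin{lemma}\label{lem:jensen}
Let $p\in(0,3)$ and let $\Phi\in W^{2,\infty}(\R^3)$ be periodic. If $p\le2$, assume that $A\in\Lambda_N$ a.e.\ for some $N$. If $p>2$, assume that $A\in\Gamma$ a.e. Then
$$
(p-1)\big(\av{F_p(A)}-1\big)\ge0 ,
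$$
provided that, in the case $p\le 2$, the function $\Phi$ is smooth.
\end{lemma}

\begin{proof}
For $p>2$ we may also assume that $\Phi$ is smooth, because mollification preserves the convex constraint $A\in\Gamma$ and $F_p$ is continuous on $\Gamma$. Replacing $\Phi$ by $\Phi/(1+\ve)$ replaces $A$ by $(A+\ve I)/(1+\ve)$, which lies in the same cone. By the continuity of $F_p$ on that cone we may therefore assume that $a=\lambda_j(A)$ takes its values in an interval $(a_0,a_1)$ with $0<a_0<1<a_1<\infty$.

For $\phi\in C^2([a_0,a_1])$ define
$$
T\phi=\Big\langle\phi(a)+\phi'(a)(m-a)+\tfrac16\,\phi''(a)\,\Pi\Big\rangle-\phi(1).
$$
Since $\sum_{i\ne j}(a-\lambda_i)=3(a-m)$, we have
$$
\det(\mu I-A)=(\mu-a)^3-3(\mu-a)^2(m-a)+(\mu-a)\Pi .
$$
Hence, by \eqref{eq:null}, $T$ vanishes on the functions $z\mapsto(\mu-z)^3$, and so on all cubic polynomials. For $\phi_\mu(z)=(\mu-z)^3_+$ the same identity gives
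$$
T\phi_\mu=\av{\det(\mu I-A)\,\chi_{\{\lambda_j(A)<\mu\}}}-(\mu-1)^3_+ .
$$
By Lemma~\ref{lem:morse}, for $\mu\ne1$ this is non-negative if $j=1$ and non-positive if $j=2$. For $\phi(z)=z^p$, Taylor's formula at $a_1$ shows that $\phi-\frac16\int_{a_0}^{a_1}\phi^{(4)}(\mu)\,\phi_\mu\,d\mu$ is a cubic polynomial on $[a_0,a_1]$. Therefore
$$
\av{F_p(A)}-1=T\phi=\frac{p(p-1)(p-2)(p-3)}6\int_{a_0}^{a_1}\mu^{p-4}\,T\phi_\mu\,d\mu .
$$
In both cases $(p-2)(p-3)\,T\phi_\mu\ge0$, and the assertion follows.
\end{proof}

For $p>2$ the Hessians that we shall meet need not lie in $\Gamma$. We then pass to an envelope; compare the obstacle argument in \cite{CTW}.

\begin{lemma}\label{lem:env}
Let $2<p<3$ and let $\Phi$ be smooth and periodic. There is a measurable set $Z\subset Y$ such that $A\in\Gamma$ a.e.\ in $Z$ and $\int_ZF_p(A)\,dx\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of continuous periodic functions $v\le\Phi$ such that $v+\frac12|x|^2$ is subharmonic on every affine plane. It contains the constant $\min\Phi$. Put $V=\sup_{v\in\mathcal S}v$. If $v\in\mathcal S$, then $v(\cdot+h)-\|\nabla\Phi\|_\infty|h|\in\mathcal S$, so $V$ is Lipschitz continuous. The mean value inequality on circles passes to the supremum, and hence $V\in\mathcal S$. For a constant $C$ depending only on $\Phi$, the function
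$$
\tfrac12\big(V(\cdot+h)+V(\cdot-h)\big)-C|h|^2
$$
also belongs to $\mathcal S$, and is therefore at most $V$. Thus the Hessians of the mollifications of $V+\frac12|x|^2$ are uniformly bounded above. They lie in $\Gamma$, so they are also uniformly bounded below. We conclude that $V\in W^{2,\infty}(\R^3)$ and $\tilde A=I+\nabla^2V\in\Gamma$ a.e.

Let $Z=\{x\in Y:V(x)=\Phi(x)\}$. Then $\tilde A=A$ a.e.\ in $Z$. We claim that $\lambda_2(\tilde A)+\lambda_3(\tilde A)=0$ a.e.\ in $Y\setminus Z$. At almost every point $x_0\notin Z$ the function $V$ has a second order Taylor polynomial $V_0$, with Hessian $\nabla^2V(x_0)$. If the claim fails at such a point, then $\tilde A(x_0)-2\delta I\in\Gamma$ for some $\delta>0$. For small $r$ the polynomial
$$
q(x)=V_0(x)-\delta|x-x_0|^2+\delta r^2/2
$$
satisfies $q<\Phi$ in $B_r(x_0)$, $q<V$ near $\partial B_r(x_0)$, and $q(x_0)>V(x_0)$. Replacing $V$ by $\max\{V,q\}$ in $B_r(x_0)$, and doing the same in all periodic copies of this ball, we obtain an element of $\mathcal S$ that exceeds $V$ at $x_0$. This is impossible.

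For a matrix with $\lambda_2=a\ge0$ and $\lambda_3=-a$ we have
$$
F_p=a^{p-1}\Big[\Big(1-\frac{2p}3\Big)a-\frac{p(p-2)}3(\lambda_1-a)\Big]\le0 .
$$
Applying Lemma~\ref{lem:jensen} to $V$ gives $1\le\av{F_p(\tilde A)}\le\int_ZF_p(A)\,dx$.
\end{proof}

\section{Stress fields in porous cells: Proof of the general bound}\label{sec:bound}

In the solid, $F_p$ will be controlled by compatibility. In the pores we use the following estimate, which is stable under mollification of the stress.

\begin{lemma}\label{lem:pore}
Let $p\in(0,3)\setminus\{1\}$ and $\eta>0$. There is $\delta>0$ such that
$$
(p-1)\big(F_p(A)-1\big)\le\eta\qquad\text{whenever }A\in\D_p,\quad |\tau-I|<\delta,\quad\tau:A=3 .
$$
\end{lemma}

\begin{proof}
First we show that
\begin{equation}\label{eq:pore}
(p-1)\big(F_p(A)-m^p\big)\le0\qquad\text{for }A\in\D_p\text{ with }m=m(A)>0 .
\end{equation}
For $p>2$ this follows from $\Pi\le0$ and the convexity of $z\mapsto z^p$. For $p\le2$ we have $a\ge m$, and $\Pi\le\frac94(a-m)^2$ by the inequality of arithmetic and geometric means. By Taylor's formula, for some $\vartheta\in[m,a]$,
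$$
m^p-F_p(A)=p(p-1)\Big[\tfrac12\,\vartheta^{p-2}(a-m)^2-\tfrac16\,a^{p-2}\,\Pi\Big].
$$
The bracket is non-negative because $\vartheta^{p-2}\ge a^{p-2}$. This proves \eqref{eq:pore}.

Suppose that the lemma fails along sequences $\tau_n\to I$ and $A_n\in\D_p$. If a subsequence of $A_n$ converges, then its limit has $m=1$, and we contradict \eqref{eq:pore} by continuity. Otherwise $|A_n|\to\infty$, and along a subsequence $A_n/|A_n|\to\hat A$ with $|\hat A|=1$ and $\tr\hat A=0$. The cone $\Gamma$ contains no such matrix, so $p\le2$. With $a=\lambda_1(\hat A)>0$ and $\Pi\le\frac94a^2$ we find
$$
(p-1)F_p(\hat A)\le-(p-1)^2\Big(1-\frac{3p}8\Big)a^p<0 .
$$
By homogeneity $(p-1)F_p(A_n)\to-\infty$, which is again a contradiction.
\end{proof}

The shifted stress is positive definite and divergence-free. It can therefore serve as the coefficient of an elliptic operator that is at once in divergence and in non-divergence form.

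\begin{proof}[{\bf Proof of Theorem~\ref{th:general}}]
Put $\tau=I-\sigma/H$ and $t=m(\av\tau)$. Then $\dv\tau=0$, $\tau\in\C$ a.e., and $\tau=I$ a.e.\ in $E$. In particular $t>0$. The bounds \eqref{eq:general} are equivalent to
\begin{equation}\label{eq:goal}
(p-1)\big(t^pf^{1-p}-1\big)\ge0 .
\end{equation}
Fix $0<\eta<|p-1|$ and take $\delta$ from Lemma~\ref{lem:pore}. Let $\tau_\ve$ be the convolution of $\tau$ with a Gaussian of variance $\ve$. This field is smooth, periodic and divergence-free, and has the same mean as $\tau$. It takes values in $\C$ and has positive trace, so it is uniformly positive definite. Let $U_\ve=\{x\in Y:|\tau_\ve(x)-I|<\delta\}$. Since $\tau_\ve\to\tau$ in $L^1(Y)$, we have $\liminf_{\ve\to0}|U_\ve|\ge f$. We take $\ve$ so small that $|U_\ve|>0$.

Let $g\ge0$ be smooth and periodic, with $g=0$ in $Y\setminus U_\ve$ and $\av g=t$. The cell problem
$$
\dv(\tau_\ve\nabla\Phi)=3g-\tr\tau_\ve
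$$
has a smooth periodic solution, because its right-hand side has mean zero. As $\dv\tau_\ve=0$, the matrix $A=I+\nabla^2\Phi$ satisfies
\begin{equation}\label{eq:cell}
\tau_\ve:A=3g\ge0 .
\end{equation}
At every point where $A\in\D_p$ we have
\begin{equation}\label{eq:pointwise}
(p-1)F_p(A)\le(p-1+\eta)\,g^p .
\end{equation}
Indeed, where $g=0$ this is the compatibility of $p$, and where $g>0$ it is Lemma~\ref{lem:pore} applied to $A/g$.

Let $p\le2$. Writing \eqref{eq:cell} in an eigenbasis of $A$ shows that $A\in\Lambda_N$ everywhere, where $N$ depends on the ellipticity ratio of $\tau_\ve$. Then Lemma~\ref{lem:jensen} and \eqref{eq:pointwise} give
\begin{equation}\label{eq:integrated}
p-1\le(p-1+\eta)\av{g^p}.
\end{equation}
For $p>2$ we obtain \eqref{eq:integrated} by integrating \eqref{eq:pointwise} over the set $Z$ from Lemma~\ref{lem:env}.

The periodic extension of $U_\ve$ is open, so we can let $g$ tend to $t\chi_{U_\ve}/|U_\ve|$ boundedly and pointwise. This yields
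$$
p-1\le(p-1+\eta)\,t^p\,|U_\ve|^{1-p}.
$$
For either sign of $p-1$ the right-hand side is a decreasing function of $|U_\ve|$. Letting first $\ve\to0$ and then $\eta\to0$, we arrive at \eqref{eq:goal}.

To prove the last assertion we use Hashin's assemblage \cite{Hashin}. By Vitali's theorem, $Y$ is the union of a null set and countably many disjoint balls. In each ball we place the field \eqref{eq:sphere}, which by assumption takes values in $\C$. The cavities have total volume $f$. The resulting field is bounded, and it differs from $f^{1-1/p}I$ by a sum of divergence-free fields supported in the closed balls. A compactly supported divergence-free field has integral zero. Hence $\sigma=H(I-\tau)$ is admissible and $\av\sigma=H(1-f^{1-1/p})I$.
\end{proof}

\section{Drucker--Prager and Mohr--Coulomb cones: Proofs of the optimal bounds}\label{sec:cones}

It remains to find the compatible exponents. For circular cones this rests on a factorization of $F_p$.

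\begin{lemma}\label{lem:circ}
Let $0<p\le2$, $p\ne1$, and let $\tau\in\Sym$ satisfy $m(\tau)>0$ and $|\tau'|\le\sqrt{3/2}\,|p-1|\,m(\tau)$. If $A\in\D_p$ and $\tau:A=0$, then $(p-1)F_p(A)\le0$.
\end{lemma}

\begin{proof}
We may assume $A\ne0$. Put $d=a-m$ and $w=|A'|/\sqrt6$. From $3\,m(\tau)\,m=-\tau':A'$ we obtain $|m|\le|p-1|w\le w$. Since $d$ is the largest eigenvalue of the traceless matrix $A'$, we have $\Pi=3(d^2-w^2)$, and hence $d\ge w$. Substituting $a=m+d$ in the definition of $F_p$ gives
$$
a^{2-p}F_p(A)=(m+w)\big[m-(p-1)w\big]+(2-p)(d-w)\Big[m-(p-1)\frac{d+w}2\Big].
$$
The factors in front of the two square brackets are non-negative. Each square bracket, multiplied by $p-1$, is non-positive.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:DP}}]
By Lemma~\ref{lem:circ} the exponents $p=1\pm\alpha$ are compatible with $\C^{DP}_\alpha$. The matrix $\tau=n\otimes n+\frac{3-p}{2p}(I-n\otimes n)$ has $m(\tau)=1/p$ and $|\tau'|=\sqrt{3/2}\,|p-1|/p$, so it belongs to $\C^{DP}_\alpha$. Both parts of Theorem~\ref{th:general} apply.
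\end{proof}

For the Mohr--Coulomb cone in compression there are two competing constraints, which come from the two types of edges of the cone. We put
$$
p_0=\frac3{2K+1},\qquad L=K+2,\qquad \mathcal G(p)=1-\frac{pL}3-\frac{p(1-p)L^2}{24}.
$$

\begin{lemma}\label{lem:MC}
(i) The exponent $p=3K/(K+2)$ is compatible with $\C^{MC}_K$.

(ii) Every $p\in(0,p_0]$ with $\mathcal G(p)\ge0$ is compatible with $\C^{MC}_K$.
\end{lemma}

\begin{proof}
Let $A\in\D_p\setminus\{0\}$ and $\tau\in\C_K^{MC}\setminus\{0\}$ satisfy $\tau:A=0$. Denote by $S_+$ and $S_-$ the sums of the positive and of the negative parts of the eigenvalues of $A$. In an eigenbasis of $A$ the diagonal entries of $\tau$ are positive, with ratios at most $K$. Hence
\begin{equation}\label{eq:S}
S_+\le KS_-,\qquad S_-\le KS_+ .
\end{equation}

(i) Here $p-1=2(K-1)/(K+2)$. Let $K\le4$, so that $p\le2$. Up to scaling and rotation, $\tau$ is a convex combination of diagonal matrices with entries in $\{1,K\}$. Those that are not multiples of $I$ have deviators of norm $\sqrt{2/3}\,(K-1)$ and mean part at least $(K+2)/3$. Thus $\tau$ satisfies the hypothesis of Lemma~\ref{lem:circ}.

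Let $K>4$, so that $2<p<3$ and $A\in\Gamma$. If $\lambda_2=0$, then $F_p(A)=0$. Otherwise we normalize the eigenvalues of $A$ to $(1+u,1,-z)$ with $u\ge0$. By \eqref{eq:S} we have $z\ge(2+u)/K$. Using $3/p=1+2/K$ we obtain
$$
\frac3pF_p(A)=u+\frac2K-z-\frac{p-1}2\,u\,(1+z)\le u\Big(1-\frac1K\Big)-\frac{p-1}2\,u\Big(1+\frac2K\Big)=0 .
$$

(ii) We normalize the eigenvalues of $A$ to $(1,1-X_1,1-X_2)$ with $0\le X_1\le X_2$. Then
$$
F_p(A)=1-\frac p3(X_1+X_2)-\frac{p(1-p)}6X_1X_2 ,
$$
and we must show that this is non-negative. If $X_1\ge1$, then \eqref{eq:S} gives $X_1+X_2\le L$. Hence $X_1X_2\le L^2/4$ and $F_p(A)\ge\mathcal G(p)\ge0$. If $X_1\le1$, then \eqref{eq:S} gives $X_2\le2K+1-KX_1\le2K+1$, and therefore
\begin{align*}
\frac3pF_p(A)&\ge\frac3p-(2K+1)+(K-1)X_1-\frac{1-p}2(2K+1)X_1\\
&=\Big(\frac3p-2K-1\Big)\Big(1-\frac{pX_1}2\Big)\ge0 .\qedhere
\end{align*}
\end{proof}

The critical friction angle appears through the identity
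\begin{equation}\label{eq:Gp0}
\mathcal G(p_0)=\frac{K(K-1)(4-K)}{4(2K+1)^2}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{th:MC}}]
By Lemma~\ref{lem:MC} and \eqref{eq:Gp0}, the exponent $3K/(K+2)$ is always compatible, and $p_0$ is compatible for $K\le4$. For these two exponents $\frac{3-p}{2p}$ equals $1/K$ and $K$, respectively. Hence both parts of Theorem~\ref{th:general} apply.
\end{proof}

\section{Large friction angles: Construction of stronger microstructures}\label{sec:lam}

In this section $\C=\C^{MC}_K$ and $K>4$. We use staircase laminates, in the spirit of \cite{Faraco}, made of diagonal stresses. Let
$$
Q=\{z\in(0,\infty)^3:\ \max_iz_i\le K\min_iz_i\}.
$$
A \emph{split} of $z\in Q$ is a decomposition $z=\theta z'+(1-\theta)z''$, where $\theta\in(0,1)$ and the points $z',z''\in Q$ agree in at least one coordinate. Finitely many successive splits turn the unit mass at $z$ into a probability measure on $Q$. Let $P(z)$ be the supremum of the masses that these measures give to the point $(1,1,1)$.

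Splits are realized by locally periodic layers with a cut-off, as is standard for divergence-free fields; see e.g.\ \cite{CMO}. We include the proof, since the constraints must hold exactly.

\begin{lemma}\label{lem:real}
Let $P(t,t,t)>f$ and $\eta\in(0,1)$, and let $D$ be a non-empty bounded open set. There is a divergence-free field $W\in C_0^\infty(D;\Sym)$ such that $\tau=\big(\eta+(1-\eta)t\big)I+W$ takes values in $\C$ and equals $I$ on an open subset of $D$ of measure greater than $f|D|$. In particular, $\Sigma_c(f)\ge H(t-1)$.
\end{lemma}

\begin{proof}
Choose splits of $(t,t,t)$ that give mass greater than $f$ to $(1,1,1)$. Apply the map $z\mapsto\eta(1,1,1)+(1-\eta)z$ to all points involved. This map preserves splits and fixes $(1,1,1)$, and all the matrices $\diag z$ now lie in the interior of $\C$.

Consider one split, say with $z'-z''=(0,b_2,b_3)$, and an open set $U$ on which the field constructed so far equals $\diag z$. Take a smooth $1$-periodic function $h$ with $-\theta\le h''\le1-\theta$, such that $h''=1-\theta$ and $h''=-\theta$ on intervals of lengths close to $\theta$ and $1-\theta$, respectively. Take $\zeta\in C_0^\infty(U;[0,1])$ equal to $1$ on an open set of nearly full measure in $U$, and put $\psi(x)=\ve^2\zeta(x)h(x_1/\ve)$. The field
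$$
\begin{pmatrix}
b_2\,\partial_{22}\psi+b_3\,\partial_{33}\psi&-b_2\,\partial_{12}\psi&-b_3\,\partial_{13}\psi\\
-b_2\,\partial_{12}\psi&b_2\,\partial_{11}\psi&0\\
-b_3\,\partial_{13}\psi&0&b_3\,\partial_{11}\psi
\end{pmatrix}
$$
is divergence-free and compactly supported in $U$. It equals $\zeta\,h''(x_1/\ve)\diag(z'-z'')$, up to a uniform error $O(\ve)$ that vanishes in the interior of $\{\zeta=1\}$. After adding it to $\diag z$ we obtain a field within distance $O(\ve)$ of the segment from $\diag z'$ to $\diag z''$. For small $\ve$ this field takes values in $\C$. It equals $\diag z'$ and $\diag z''$ on open sets whose measures are as close as we wish to $\theta|U|$ and $(1-\theta)|U|$. Repeating the step for each of the finitely many splits gives $W$.

Now let $D=(0,1)^3$, and let $E$ be a subset of $\{\tau=I\}\cap D$ of measure $f$. The periodic extension of $H(I-\tau)$ is admissible for $E$ and has mean $-(1-\eta)H(t-1)I$. We let $\eta\to0$.
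\end{proof}

Since $\mathcal G(0)=1$ and, by \eqref{eq:Gp0}, $\mathcal G(p_0)<0$, the smaller root $p_*$ of the convex quadratic $\mathcal G$ lies in $(0,p_0)$. Solving for it gives $1/p_*-1=s$. Hence
\begin{equation}\label{eq:kappa}
\kappa_*:=\frac1s=\frac{p_*}{1-p_*}\ <\ \kappa_0:=\frac{p_0}{1-p_0}=\frac3{2(K-1)} .
\end{equation}
In the compressed hollow sphere all stresses lie on the edges of type $(1,K,K)$ of the cone. The next construction also uses the edges of type $(1,1,K)$.

\begin{lemma}\label{lem:lam}
For all $t>1$ we have $P(t,t,t)\ge\frac12\,t^{-\kappa_*}$ and $P(t,t,t)>t^{-\kappa_0}$. The function $t\mapsto P(t,t,t)$ is continuous.
\end{lemma}

\begin{proof}
The function $P$ is invariant under permutations and satisfies $0\le P\le1$. It is concave on every segment in $Q$ along which one coordinate is constant. Being bounded and concave in each variable, it is locally Lipschitz continuous in the interior of $Q$. If $z$ is an interior point and $\hat z\in Q$ shares a coordinate with $z$, then for small $\theta>0$
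\begin{equation}\label{eq:peel}
P(z)\ge\theta P(\hat z)+(1-\theta)\,P\Big(z-\frac\theta{1-\theta}(\hat z-z)\Big).
\end{equation}
We call this step removing $\hat z$, and we call the last argument of $P$ the remainder. Put
$$
k=K-1,\qquad y=\frac{L(1-p_*)}4,\qquad \rho=1+y,\qquad\beta=\frac{\rho\,(k-2y)}y .
$$
Since $L=k+3$ and $k>3$, we have $0<2y<k$. Thus $\beta>0$ and $1<\rho<K$. We consider the locally Lipschitz functions
$$
u(\ell)=P\big(e^\ell(1,1,1)\big),\qquad v(\ell)=P\big(e^\ell(1,\rho,\rho)\big).
$$
Splitting $(1,\rho,\rho)$ into $(1,1,1)$ and $(1,K,K)$ gives
\begin{equation}\label{eq:init}
u(0)=1,\qquad v(0)\ge1-y/k>1/2 .
\end{equation}

Start from $e^\ell(1,1,1)$. For $i=1,2,3$ in turn, remove from the current remainder $z$ the point whose $i$-th coordinate is $z_i$ and whose other two coordinates are $\rho z_i$. At each removed point $P=v(\ell)+O(\theta)$, and the final remainder is $e^{\ell-2y\theta}(1,1,1)+O(\theta^2)$. By \eqref{eq:peel},
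$$
u(\ell)\ge3\theta\,v(\ell)+(1-3\theta)\,u(\ell-2y\theta)-O(\theta^2).
$$

Next start from $e^\ell(1,\rho,\rho)$. Remove first $z_2(1,1,K)$ and then $z_3(1,K,1)$, where $z$ is again the current remainder. At these two points we use only $P\ge0$. The final remainder is
$$
e^\ell\big(1-2y\theta,\ \rho(1-k\theta),\ \rho(1-k\theta)\big)+O(\theta^2)
=e^{\ell-2y\theta}\big(1,\ \rho-y\beta\theta,\ \rho-y\beta\theta\big)+O(\theta^2).
$$
The last explicit point splits into $e^{\ell-2y\theta}(1,1,1)$, with weight $\beta\theta$, and $e^{\ell-2y\theta}(1,\rho,\rho)$. Hence
$$
v(\ell)\ge\beta\theta\,u(\ell)+\big(1-(2+\beta)\theta\big)\,v(\ell-2y\theta)-O(\theta^2).
$$

Letting $\theta\to0$, we obtain for a.e.\ $\ell$ the componentwise inequality
\begin{equation}\label{eq:system}
2y\,\frac d{d\ell}\begin{pmatrix}u\\v\end{pmatrix}\ge M\begin{pmatrix}u\\v\end{pmatrix},\qquad
M=\begin{pmatrix}-3&3\\ \beta&-2-\beta\end{pmatrix}.
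$$
The off-diagonal entries of $M$ are positive, so all entries of $e^{\ell M}$ are positive for $\ell>0$. By variation of constants, $(u,v)$ dominates on $[0,\infty)$ every subsolution that it dominates at $\ell=0$. If one of the two subsolution inequalities is strict everywhere, then the domination is strict in both components for $\ell>0$.

For $\kappa>0$ let $u_\kappa=e^{-\kappa\ell}$ and $v_\kappa=(1-2y\kappa/3)\,e^{-\kappa\ell}$. This pair satisfies the first line of \eqref{eq:system} with equality, and
$$
2y\,v_\kappa'-\beta u_\kappa+(2+\beta)v_\kappa=\tfrac23\,q(\kappa)\,e^{-\kappa\ell},
$$
where
$$
q(\kappa)=(1-y\kappa)(3-2y\kappa)-y\beta\kappa=3-k\kappa-Ly\kappa+2y^2\kappa(\kappa+1).
$$
Substituting $\kappa_*=p_*/(1-p_*)$ and the value of $y$ gives $q(\kappa_*)=3\,\mathcal G(p_*)/(1-p_*)=0$. Thus $\frac12(u_{\kappa_*},v_{\kappa_*})$ is a solution, and by \eqref{eq:init} it lies below $(u,v)$ at $\ell=0$. This proves the first estimate.

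Finally, $q$ is convex, $q(1/y)=-\beta<0$, and $\kappa_*<\kappa_0=3/(2k)<1/y$. Hence $q(\kappa_0)<0$, and $(u_{\kappa_0},v_{\kappa_0})$ is a subsolution with strict inequality in the second line. Its initial value is $(1,1-y/k)$. By \eqref{eq:init} we obtain $u(\ell)>e^{-\kappa_0\ell}$ for $\ell>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:large}}]
The inequality $s>\frac23(K-1)$ is \eqref{eq:kappa}. By Lemma~\ref{lem:MC}(ii) the exponent $p_*$ is compatible, so Theorem~\ref{th:general} gives the upper bound in \eqref{eq:twosided}.

The lower bound is trivial for $f\ge1/2$. If $f<1/2$ and $1<t<(2f)^{-s}$, then $P(t,t,t)>f$ by Lemma~\ref{lem:lam}, and $\Sigma_c(f)\ge H(t-1)$ by Lemma~\ref{lem:real}.

For $t_0=f^{-2(K-1)/3}$, Lemma~\ref{lem:lam} gives $P(t_0,t_0,t_0)>f$. By continuity $P(t,t,t)>f$ for some $t>t_0$, and Lemma~\ref{lem:real} yields \eqref{eq:strict}.
\end{proof}

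\section{Collapse of a body with cavities under uniform pressure}\label{sec:body}

The periodic results also answer a question about the design of a single body. Let $D\subset\R^3$ be a non-empty bounded open set with $|\partial D|=0$, and let the cavities occupy a measurable set $E\subset D$ with $|E|=f|D|$. We say that the body carries the load $\Sigma$ if there is $\sigma\in L^1(D;\Sym)$ such that $\sigma=0$ a.e.\ in $E$, $HI-\sigma\in\C$ a.e., and $(\sigma-\Sigma I)\chi_D$ is divergence-free in $\R^3$. The last condition is the weak form of equilibrium with the traction $\Sigma n$ on $\partial D$.

\begin{theorem}\label{th:body}
Every load carried by such a body satisfies $-\Sigma_c(f)\le\Sigma\le\Sigma_t(f)$. In the cases covered by Theorems~\ref{th:DP} and~\ref{th:MC}, the concentric hollow sphere is therefore a strongest body of porosity $f$. For the Mohr--Coulomb cone with $K>4$, every $D$ contains finitely many disjoint spherical cavities of total volume $f|D|$ with which it carries a larger pressure than the hollow sphere.
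\end{theorem}

\begin{proof}
By Vitali's theorem, $Y$ is the union of a null set and countably many disjoint homothetic copies of $D$. Transplanting $\sigma$ and $E$ to these copies gives an admissible periodic field with mean $\Sigma I$, for a microstructure of porosity $f$. This proves the bounds. In the cases stated, the field \eqref{eq:sphere} attains them.

Let $K>4$, and suppose that the hollow sphere carries the load $-H(t-1)$. Extend $\tau=I-\sigma/H$ by $tI$ outside the sphere. Averaging over rotations, we may assume that $\tau$ is radial. Then $\tau_r$ is locally absolutely continuous for $r>0$, and $r\tau_r'=2(\tau_\theta-\tau_r)\le2(K-1)\tau_r$. Integration over the shell gives $t\le t_0=f^{-2(K-1)/3}$, in agreement with \cite{TPPK}. On the other hand, Lemmas~\ref{lem:real} and~\ref{lem:lam} provide a stress in $D$ that carries a pressure larger than $H(t_0-1)$ and vanishes on an open set of measure greater than $f|D|$. This set contains finitely many disjoint closed balls of total volume $f|D|$.
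\end{proof}

\section{Discussions}\label{sec:disc}

The upper bounds use only equilibrium and the strength criterion. They are therefore valid for any flow rule, associated or not, and for anisotropic as well as isotropic pore sets. In particular, every porous solid of the two classes considered has a finite hydrostatic compressive strength, bounded in terms of its porosity alone. The lower bounds are statements of limit analysis: they provide equilibrated stresses that satisfy the criterion.

Some questions remain. For $K>4$, Theorem~\ref{th:large} gives the exact exponent but not the exact function $\Sigma_c(f)$. We have not treated Drucker--Prager cones with $\alpha\ge1$ in tension. In compression the fields \eqref{eq:sphere} then satisfy the criterion for all $p<1$, so the optimal strength is infinite. Finally, for loads with a deviatoric part Theorem~\ref{th:general} restricts only the mean stress, and we do not determine the optimal strength for such loads.

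\end{document}
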